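\documentclass[11pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the invariance principles for continued fraction convergents in $\mathrm{SL}(2,\Z_m)$}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} convergents mod $m$, regeneration, Doeblin condition,\\ invariance principle, limiting variance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}

\begin{abstract}
Let $P_n$ be the $2\times 2$ matrix formed by two consecutive convergents to a random real number, reduced mod $m$. Borda proved the weak and the almost sure invariance principles for the sums $\sum_{n\le t} f(P_n)$. We give a short proof of his theorem. A monotonicity argument shows that after every partial quotient the expansion can be restarted from the Lebesgue measure with probability $1/4$, and this reduces the problem to sums of i.i.d.\ random variables. The almost sure invariance principle is obtained for all absolutely continuous distributions, with error $O(t^{1/4}\log t)$. As an application, we determine the functions $f$ whose limiting variance is zero.
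\end{abstract}

\section{Introduction}

Many limit theorems for independent random variables have analogues for the expansion $\alpha=[0;a_1,a_2,\ldots]$ of a random real number, see \cite{IK}. This paper concerns the residues of the convergents $p_n/q_n$ modulo a fixed integer $m\ge 2$. They are recorded by the matrices
\[ P_n=M(a_1)\cdots M(a_n)=\begin{pmatrix} p_{n-1}&p_n\\ q_{n-1}&q_n\end{pmatrix} \pmod m, \qquad M(a)=\begin{pmatrix}0&1\\1&a\end{pmatrix} \pmod m, \]
with $P_0=I$. Write $G_{\pm1}$ for the set of $2\times2$ matrices over $\Z_m$ of determinant $\pm1$. Then $P_n$ lies in the group $G=G_1\cup G_{-1}$. The two sets coincide when $m=2$, which will need no separate treatment.

Sz\"usz \cite{SZ} found the almost sure frequencies of the pairs $(q_{n-1},q_n)$ mod $m$, and Moeckel \cite{MO} obtained related results from the geodesic flow on the modular surface. Jager and Liardet \cite{JL} showed that $P_n$ is equidistributed in $G$ for a.e.\ $\alpha$. Borda \cite{BO} refined these laws of large numbers to invariance principles, and our aim is to give a simple proof of his result.

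To state it, let $\lambda$ be the Lebesgue measure on $[0,1]$, and let $\mu_{\mathrm{Gauss}}$ be the measure with density $h_{\mathrm{Gauss}}(x)=1/((1+x)\log 2)$, which is invariant under $Tx=\{1/x\}$. Let $U$ and $U_{\pm1}$ be uniformly distributed on $G$ and $G_{\pm1}$. For $f:G\to\mathbb{R}$, put $E_f=\E f(U)$, and put $\bar f=f-\E f(U_{\pm1})$ on $G_{\pm1}$. Taking $\alpha\sim\mu_{\mathrm{Gauss}}$ independent of $U_{\pm1}$, set
\begin{equation}\label{sigmadef}
\sigma_f^2=\sum_{D\in\{1,-1\}}\left(\frac12\,\E\big(\bar f(U_D)^2\big)+\sum_{n=1}^\infty \E\big(\bar f(U_D)\bar f(U_DP_n)\big)\right),
\end{equation}
where the outer sum always has two terms. Below, $W$ denotes a standard Wiener process.

\begin{thm}\label{main} Let $m\ge2$ and $f:G\to\mathbb{R}$, and let $\alpha\sim\mu$ with any probability measure $\mu\ll\lambda$.
\begin{enumerate}
\item[(i)] The series in \eqref{sigmadef} converge absolutely, and the right-hand side is nonnegative.
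\item[(ii)] As $N\to\infty$, we have in the Skorokhod space $\mathcal{D}[0,1]$
\[ \frac{\sum_{1\le n\le tN}f(P_n)-E_ftN}{\sqrt N}\overset{d}{\to}\sigma_fW(t). \]
\item[(iii)] The variable $\alpha\sim\mu$ and the process $W$ can be realized on one probability space in such a way that, as $t\to\infty$,
\[ \sum_{1\le n\le t}f(P_n)-E_ft=\sigma_fW(t)+O(t^{1/4}\log t)\quad\textrm{a.s.} \]
\end{enumerate}
\end{thm}

\noindent This contains \cite[Theorem 1]{BO}, where (iii) is proved for measures with a Lipschitz density and with error $O(t^{1/2-\eta})$ for some universal $\eta>0$. Here no regularity is needed, and any $\eta<1/4$ is admissible.

The proof in \cite{BO} starts from a Gauss--Kuzmin--L\'evy theorem for the skew product of $T$ with $G$, which rests on coupled recursive estimates for the oscillation and the Lipschitz constant of the iterated densities. Mixing of $P_n$ is deduced from it, and then a theorem of Philipp and Stout \cite{PS} on dependent variables is applied, with a separate argument for $\sigma_f=0$. Another possible route is through the general invariance principles for nonuniformly expanding maps \cite{CDKM,KO,MN}. These can give better error terms, but they have substantial proofs of their own.

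Our proof uses no Gauss--Kuzmin theorem, distortion estimate or spectral theory, and no limit theorem for dependent variables. Its one analytic step is Lemma \ref{split}: if $h(x)$ is nonincreasing and $x^2h(x)$ is nondecreasing, then the conditional density of $T\alpha$ given $a_1$ is a mixture, with weights $1/4$ and $3/4$, of the uniform density and another density of the same kind. It follows that $P_n$ is a function of a countable Markov chain satisfying Doeblin's condition, whose excursions cut $\sum \bar f(P_n)$ into i.i.d.\ pieces. From there we need only Wald's identities, the law of the iterated logarithm for i.i.d.\ variables and the Skorokhod embedding. We do not reprove the $\psi$-mixing estimates of \cite{BO} or their application to discrepancy.

The general ideas behind this argument are known. Dissecting a Markov chain into excursions goes back to Doeblin \cite{DO}, and creating an atom by a coin toss to Athreya and Ney \cite{AN} and Nummelin \cite{NU}. Lalley \cite{LA} represented Gibbs states as concatenations of i.i.d.\ words. The closest work is that of Zweim\"uller \cite{ZW1,ZW2} and Korepanov \cite{KO}, who repeatedly split off a multiple of a reference measure from regular densities under an expanding map. Korepanov also uses a coupling of orbits to transfer almost sure invariance principles between measures. See M{\o}ller \cite{MOL} for related couplings of digit expansions. Our two monotonicity conditions are a variant of those in the cone of Liverani, Saussol and Vaienti \cite{LSV} for intermittent maps. What we add is the observation that for the Gauss map these conditions alone give an exact splitting in a single step, together with the resulting proof of Theorem \ref{main}.

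Section \ref{appsection} describes an application, and Section \ref{groupsection} contains the one fact we need about $\mathrm{SL}(2,\Z_m)$. Theorem \ref{main} is proved in Section \ref{Pnsection}, and the application in Section \ref{zerosection}.

\section{An application to the limiting variance}\label{appsection}

It was conjectured in \cite{BO} that $\sigma_f=0$ only when $f$ is constant on both $G_1$ and $G_{-1}$. There are further examples, because consecutive matrices $P_n$ share a column. For instance, if $f(P_n)=\mathbf{1}_{\{m\mid q_n\}}-\mathbf{1}_{\{m\mid q_{n-1}\}}$, then the sum telescopes. The proof of Theorem \ref{main} shows that this is the only obstruction. Let $e_1,e_2$ be the standard column vectors.

\begin{thm}\label{zero} We have $\sigma_f=0$ if and only if there is a function $v:\Z_m^2\times\Z_m\to\mathbb{R}$ such that
\begin{equation}\label{coboundary}
\bar f(g)=v(ge_2,\det g)-v(ge_1,-\det g)\quad\textrm{for all } g\in G.
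\end{equation}
\end{thm}

\section{The group $\mathrm{SL}(2,\Z_m)$}\label{groupsection}

\begin{lem}\label{generate} There is an integer $d\ge1$ such that every element of $G_1$ is a product of exactly $2d$ matrices $M(b)$ with $1\le b\le m$.
\end{lem}

\begin{proof} The products $M(m)M(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $M(b)M(m)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ are the elementary matrices. They include $I$ and are closed under inversion. As is well known, they generate $G_1$: Euclid's algorithm brings the first column of any $g\in G_1$ to the form $(u,0)$ with a unit $u$, and the row operations $(u,0)\to(u,1)\to(1,1)\to(1,0)$ then leave an elementary matrix. Since $G_1$ is finite, we can pad with factors $I$ to make all the products equally long.
\end{proof}

\section{The sequence $P_n$}\label{Pnsection}

\subsection{A splitting lemma}

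Let $\mathcal{C}$ be the set of positive, continuously differentiable probability densities $h$ on $[0,1]$ such that
\[ h(x) \textrm{ is nonincreasing} \qquad\textrm{and}\qquad x^2h(x) \textrm{ is nondecreasing}. \]
It contains the constant $1$ and $h_{\mathrm{Gauss}}$. Let $\mu_h$ be the measure with density $h$, and let $\pi_h(a)=\mu_h(a_1=a)$. If $\alpha\sim\mu_h$, then the conditional density $h_a$ of $T\alpha$ given $a_1=a$ is determined by
\begin{equation}\label{ha}
\pi_h(a)\,h_a(x)=y^2h(y),\qquad y=\frac1{a+x}.
\end{equation}

\begin{lem}\label{split} For all $h\in\mathcal{C}$ and $a\in\mathbb{N}$, we have $h_a=\frac14+\frac34h_a^*$ with some $h_a^*\in\mathcal{C}$.
\end{lem}

\begin{proof} Since $y$ decreases in $x$, formula \eqref{ha} shows that $h_a$ is nonincreasing. On the other hand,
\[ (1+x)^2h_a(x)=\frac1{\pi_h(a)}\left(\frac{1+x}{a+x}\right)^2h(y) \]
is nondecreasing, being a product of positive nondecreasing functions of $x$. This has two consequences. First, $h_a'\ge-2h_a/(1+x)$. Second, integrating $h_a(x)\le4h_a(1)/(1+x)^2$ gives $1\le2h_a(1)$, so $h_a\ge1/2$ on $[0,1]$. Thus $h_a-1/4$ is positive and nonincreasing, has integral $3/4$, and satisfies
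\[ \left(x^2\Big(h_a-\frac14\Big)\right)'=x\left(2h_a+xh_a'-\frac12\right)\ge x\left(\frac{2h_a}{1+x}-\frac12\right)\ge0. \qedhere \]
\end{proof}

\subsection{A Markov chain for $P_n$}

Define a Markov chain $X_n=(H_n,Q_n)$ on $\mathcal{C}\times G$, which emits a digit at each step, as follows. From the state $(h,g)$, emit $a\in\mathbb{N}$ with probability $\pi_h(a)$, and independently toss a coin that shows heads with probability $1/4$. Then move to
\[ (1,gM(a)) \quad\textrm{on heads},\qquad (h_a^*,gM(a))\quad\textrm{on tails}. \]
Only countably many states can be reached from a given one.

\begin{lem}\label{digits} If $X_0=(h,g)$, then the emitted digits are the partial quotients of a random number $\alpha\sim\mu_h$, and $Q_n=gP_n$.
\end{lem}

\begin{proof} We show by induction on $n$, for all initial states at once, that the first $n$ digits are $b_1,\ldots,b_n$ with probability $\mu_h(a_1=b_1,\ldots,a_n=b_n)$. The case $n=0$ is trivial. Let $A=\{a_1=b_2,\ldots,a_{n-1}=b_n\}$. Conditioning on the first step and using the inductive hypothesis, we find that the probability in question is
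\[ \pi_h(b_1)\left(\tfrac14\lambda(A)+\tfrac34\mu_{h_{b_1}^*}(A)\right)=\pi_h(b_1)\,\mu_{h_{b_1}}(A)=\mu_h(a_1=b_1,\ T\alpha\in A), \]
as required. The formula for $Q_n$ holds by construction.
\end{proof}

Let $o$ denote the state $(1,I)$. From now on, constants may depend on $m$ and $f$, and in almost sure statements they may be random.

\begin{lem}\label{doeblin} There is a constant $c>0$ such that, uniformly in the initial state,
\[ \Prob(X_1\ne o,\ldots,X_n\ne o)\ll e^{-cn}\qquad\textrm{and}\qquad|\E\bar f(Q_n)|\ll e^{-cn}. \]
\end{lem}

\begin{proof} Let $r=2d+1$ and $\delta=\frac14(4m(m+1))^{-2d}$. If $X_0=(h,g)$, then
\begin{equation}\label{minor}
\Prob\big(X_r=(1,g')\big)\ge\delta\quad\textrm{for every } g'\in G_{-\det g}.
\end{equation}
Indeed, the first toss shows heads with probability $1/4$. Whatever the first digit $a$ is, Lemma \ref{generate} then provides $2d$ digits $b\le m$ leading from $gM(a)$ to $g'$. From the density $1$, each of them is emitted together with heads with probability $1/(4b(b+1))$.

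By \eqref{minor}, applied at time $0$ if $\det g=-1$ and at time $1$ otherwise, the chain visits $o$ within $r+1$ steps with probability at least $\delta$. Iterating gives the first claim.

Call a bounded function $F$ on $\mathcal{C}\times G$ centered if $F(h,\cdot)$ sums to zero over $G_1$ and over $G_{-1}$ for every $h$. The transition operator
\[ \Pi F(h,g)=\sum_{a=1}^\infty\pi_h(a)\left(\tfrac14F(1,gM(a))+\tfrac34F(h_a^*,gM(a))\right) \]
preserves this property, since $g\mapsto gM(a)$ interchanges $G_1$ and $G_{-1}$. For centered $F$, we may subtract $\delta\sum_{g'\in G_{-\det g}}F(1,g')=0$ from $\Pi^rF(h,g)$. By \eqref{minor}, what remains is the integral of $F$ against a nonnegative measure of mass $1-\delta|G_1|$. Hence $\|\Pi^rF\|_\infty\le(1-\delta)\|F\|_\infty$. Iterating this from $F(h,g)=\bar f(g)$ gives the second claim.
\end{proof}

\subsection{Invariance principles for $P_n$}

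Let $0\le\tau_0<\tau_1<\cdots$ be the times at which the chain is at $o$. For $j\ge1$, let $w_j$ be the word emitted at the times $\tau_{j-1}<n\le\tau_j$, and put
\[ \ell_j=\tau_j-\tau_{j-1},\qquad Y_j=\sum_{\tau_{j-1}<n\le\tau_j}\bar f(Q_n),\qquad S(t)=\sum_{1\le n\le t}\bar f(Q_n). \]
By the strong Markov property, $w_j$ is independent of the history up to time $\tau_{j-1}$, and its law depends neither on $j$ nor on $X_0$. Both $\ell_j$ and $Y_j$ are functions of $w_j$, so they form i.i.d.\ sequences. All their moments are finite by Lemma \ref{doeblin}.

Let $K_N=\min\{k\ge0:\tau_k\ge N\}\le N$, and let $R_N=\tau_{K_N}-N$ be the waiting time for $o$ from time $N$. Lemma \ref{doeblin} gives $\Prob(R_N>n)\ll e^{-cn}$ uniformly in $N$. Hence $R_N$ is bounded in $L^2$, and $R_N=O(\log N)$ a.s.\ by the Borel--Cantelli lemma. Since $\tau_0=R_0$, we have
\begin{equation}\label{blocks}
\bigg|S(N)-\sum_{j=1}^{K_N}Y_j\bigg|\le\|\bar f\|_\infty(R_0+R_N).
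\end{equation}

\begin{lem}\label{variance} The series in \eqref{sigmadef} converge absolutely, $\E Y_1=0$, and $\sigma_f^2=\E Y_1^2/\E\ell_1$.
\end{lem}

\begin{proof} By Lemmas \ref{digits} and \ref{doeblin}, the $n$th terms of the series are $O(e^{-cn})$. Start the chain at $(h_{\mathrm{Gauss}},U)$. Then $Q_k=UP_k$ is uniform on $G$ and independent of $\alpha$, while $T^k\alpha\sim\mu_{\mathrm{Gauss}}$, so the sequence $Q_n$ is stationary. With $\gamma_n=\E(\bar f(U)\bar f(UP_n))$, we therefore have
\[ \E S(N)=0\qquad\textrm{and}\qquad\frac{\E S(N)^2}{N}\to\gamma_0+2\sum_{n=1}^\infty\gamma_n=\sigma_f^2. \]

The event $\{K_N\ge j\}=\{\tau_{j-1}<N\}$ is independent of $w_j,w_{j+1},\ldots$, so Wald's identities apply to the bounded stopping time $K_N$. From $\sum_{j\le K_N}\ell_j=N+R_N-R_0$ we get $\E K_N=N/\E\ell_1+O(1)$. Taking expectations in \eqref{blocks} gives $\E K_N\,\E Y_1=O(1)$, hence $\E Y_1=0$. Taking $L^2$ norms in \eqref{blocks} now gives $\|S(N)\|_2=(\E K_N\,\E Y_1^2)^{1/2}+O(1)$, and the formula for $\sigma_f^2$ follows.
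\end{proof}

To pass from $\lambda$ to a general $\mu$, we use a special case of Goldstein's coupling theorem \cite{GO}. We include the standard proof.

\begin{lem}\label{coupling} Let $\nu$ be the law of an i.i.d.\ sequence in a countable set, and let $\nu'\ll\nu$ be a probability measure. Then there is a coupling of $(w_j)\sim\nu$ and $(w_j')\sim\nu'$ in which a.s.\ $w_j=w_j'$ for all large $j$.
\end{lem}

\begin{proof} Let $\theta$ be the shift, $\nu_0=\nu$ and $\nu_0'=\nu'$. Given $\nu_n$ and $\nu_n'$, let $\kappa_n$ be the minimum of the image measures $\theta^n\nu_n$ and $\theta^n\nu_n'$. Define $\xi_n\le\nu_n$ by $\mathrm{d}\xi_n/\mathrm{d}\nu_n=(\mathrm{d}\kappa_n/\mathrm{d}(\theta^n\nu_n))\circ\theta^n$, define $\xi_n'\le\nu_n'$ likewise, and put $\nu_{n+1}=\nu_n-\xi_n$ and $\nu_{n+1}'=\nu_n'-\xi_n'$. As $\theta^n\xi_n=\theta^n\xi_n'=\kappa_n$, the measures $\xi_n$ and $\xi_n'$ have a coupling concentrated on $\{\theta^nw=\theta^nw'\}$. The sum of these couplings is the one we want, provided that the decreasing limits $\nu_\infty$ and $\nu_\infty'$ vanish.

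These limits have the same mass $s$. Their images under $\theta^n$ are mutually singular for every $n$, because those of $\nu_{n+1}$ and $\nu_{n+1}'$ are. But both limits have densities with respect to $\nu$. Approximating these in $L^1$ by functions of finitely many coordinates, we see that both images tend to $s\nu$ in total variation. Hence $s=0$.
\end{proof}

Finally, recall the Skorokhod embedding \cite[Theorem 37.7]{BI}. If $Y_j$ are i.i.d.\ with mean zero and finite fourth moment, then there are a standard Wiener process $B$ and random times $0=t_0\le t_1\le\cdots$ such that the sequence $(B(t_k))$ has the same law as $(Y_1+\cdots+Y_k)$, and the increments $t_k-t_{k-1}$ are i.i.d.\ with mean $\E Y_1^2$ and finite variance. As usual, couplings with a common marginal will be realized on a single probability space \cite[Theorem 6.10]{KA}.

\begin{proof}[Proof of Theorem \ref{main}] Part (i) follows from Lemma \ref{variance}. The differences $f(P_n)-\bar f(P_n)$ alternate between two numbers whose average is $E_f$, so
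\[ \sum_{1\le n\le t}f(P_n)-E_ft=\sum_{1\le n\le t}\bar f(P_n)+O(1). \]

We first prove (iii) for $\mu=\lambda$. Start the chain at $o$, so that $\tau_0=0$, $\alpha\sim\lambda$ and $Q_n=P_n$. We may assume that $Y_1+\cdots+Y_k=B(t_k)$ for all $k$. Then \eqref{blocks} gives
\[ S(N)=B(t_{K_N})+O(\log N)\quad\textrm{a.s.} \]
The law of the iterated logarithm, applied to $t_k$ and to $\tau_k$, together with Lemma \ref{variance} shows that $t_k=\sigma_f^2\tau_k+O(\sqrt{k\log\log k})$ a.s. Since $K_N\le N$ and $\tau_{K_N}=N+O(\log N)$, it follows that
\[ t_{K_N}=\sigma_f^2N+o(\sqrt N\log N)\quad\textrm{a.s.} \]
By the Gaussian maximal inequality,
\[ \Prob\bigg(\sup_{\substack{u\ge0\\|u-\sigma_f^2N|\le\sqrt N\log N}}|B(u)-B(\sigma_f^2N)|>2N^{1/4}\log N\bigg)\le\frac4{N^2}. \]
The Borel--Cantelli lemma, with $N=\lfloor t\rfloor$, now yields $S(t)=B(\sigma_f^2t)+O(t^{1/4}\log t)$ a.s. This is (iii), with $W(t)=B(\sigma_f^2t)/\sigma_f$ if $\sigma_f>0$ and $W=B$ if $\sigma_f=0$.

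Next, let $\mu\ll\lambda$. The expansion of $\alpha\sim\lambda$ is the concatenation of the i.i.d.\ words $w_1,w_2,\ldots$. Let $\nu$ be the law of this sequence of words, and let $\nu'$ have density $\frac{\mathrm{d}\mu}{\mathrm{d}\lambda}(\alpha)$ with respect to $\nu$. Concatenating words $(w_j')\sim\nu'$ gives a number $\alpha'\sim\mu$, whose matrices we call $P_n'$. By Lemma \ref{coupling}, we may assume that a.s.\ $w_j=w_j'$ for all large $j$. The product of the matrices $M(a)$ along each word is $I$, so the sequences $P_n$ and $P_n'$ coincide after finitely many initial terms are deleted from each. As $f$ is bounded,
\[ \sup_{t\ge0}\bigg|\sum_{1\le n\le t}f(P_n)-\sum_{1\le n\le t}f(P_n')\bigg|<\infty\quad\textrm{a.s.}, \]
and (iii) holds for $\alpha'$ with the same $W$.

By (iii), the uniform distance on $[0,1]$ between the process in (ii) and $\sigma_fW(tN)/\sqrt N$ tends to $0$ a.s. The latter process has the law of $\sigma_fW(t)$, which proves (ii).
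\end{proof}

\section{Functions of zero variance}\label{zerosection}

\begin{proof}[Proof of Theorem \ref{zero}] If \eqref{coboundary} holds, then $\sum_{n\le N}\bar f(P_n)$ telescopes, because $P_ne_1=P_{n-1}e_2$ and $\det P_n=-\det P_{n-1}$. The sum is therefore bounded, and $\sigma_f=0$ by Theorem \ref{main}.

Conversely, let $\sigma_f=0$. Then $Y_j=0$ a.s.\ by Lemma \ref{variance}. To a word $b_1,\ldots,b_n$ attach the product $M(b_1)\cdots M(b_n)$ and the weight $\sum_{k=1}^n\bar f(M(b_1)\cdots M(b_k))$. If the product is $I$, then with positive probability the chain started at $o$ emits this word with heads at every toss, and is thus back at $o$. Hence such a word has weight zero.

By Lemma \ref{generate}, every $g\in G$ is the product of some word. Appending a fixed word with product $g^{-1}$ shows that all words with product $g$ have the same weight $u(g)$. Consequently,
\begin{equation}\label{u}
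u(g)=u(gM(b))-\bar f(gM(b))\quad\textrm{for all } g\in G \textrm{ and } b\in\mathbb{N}.
\end{equation}
As $b$ varies, $gM(b)$ runs through all matrices with first column $ge_2$ and determinant $-\det g$. So \eqref{u} shows that $u(g)=v(ge_2,\det g)$ for some function $v$. Substituting this into \eqref{u} gives \eqref{coboundary} at $gM(b)$, which is an arbitrary element of $G$.
\end{proof}

\end{document}
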